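\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\title{Learning hidden state LTI state space models of unknown order:\\
a short proof without chaining}
\author{Claude}
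\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djehiche and Mazhar showed that two Hankel penalized regressions, followed by
the Ho-Kalman algorithm, recover the order and a minimal realization of a hidden
state linear time invariant (LTI) system from one trajectory. Their proof applies
generic chaining to several second order chaos processes. We give a short proof
of their theorem for the same algorithm, with no loss in the rates, the sample
size or the explicit constants.

Two deterministic observations remove the chaining. The Hankel nuclear norm
dominates the $\ell_1$ norm of the Markov parameters, so the noise can be bounded
one lag at a time. The Gram matrix of the inputs dominates an exactly block
Toeplitz matrix, so no boundary terms have to be estimated. What remains is the
Hanson-Wright inequality and a union bound. We also give a direct proof of the
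perturbation bound needed in the Ho-Kalman step.
\end{abstract}

\section{Introduction}

A state space model fitted to input/output data needs a state dimension, and this
dimension is rarely known in advance. It equals the rank of the Hankel matrix of
the impulse response, which suggests penalizing least squares by the nuclear norm
of that matrix. The estimator is delicate to analyze when the data come from a
single trajectory. The covariates are then shifts of one another, and the
regression error is correlated in time and depends on past inputs.

Djehiche and Mazhar \cite{DM} carried out such an analysis. Their main theorem
\cite[Theorem 2.5]{DM} gives exact order recovery and an error of order
$d_0^{3/2}/\sqrt N$ for the system matrices, where $d_0$ is the true order and $N$
is the length of the trajectory. This paper gives a simpler proof of that theorem
and of the regression bounds \cite[Theorem 2.3]{DM} on which it rests.

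\subsection{Problem statement and preliminaries}

Consider the system
\begin{equation}\label{eq:LTI}
x_{t+1}=A_0x_t+B_0u_t+w_t,\qquad y_t=C_0x_t+v_t,\qquad x_0=0,
\end{equation}
with $x_t\in\R^{d_0}$, $u_t\in\R^r$ and $y_t\in\R^p$. Inputs and outputs are
observed up to time $N$. The state and its dimension $d_0\geq1$ are unknown.

\begin{assumption}\label{ass:noise}
Let $\zeta$ be the concatenation of the vectors $u_t/\sigma_u$, $w_t/\sigma_w$ and
$v_t/\sigma_v$ for $0\leq t\leq N$. The coordinates of $\zeta$ are independent,
centred and of $\psi_2$ norm at most $K$. Moreover, $\E u_tu_t^*=\sigma_u^2I_r$.
\end{assumption}

The main example is a standard Gaussian $\zeta$. Remark~\ref{rem:dependent} shows
that independence within each of the vectors $u_t,w_t,v_t$ can be dropped.

\begin{assumption}\label{ass:min}
The realization $(A_0,B_0,C_0)$ is minimal, and the spectral radius of $A_0$ is
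less than $1$.
\end{assumption}

Both assumptions hold throughout. Fix a horizon $T\geq1$ and put $L=2T-1$. Let
$\mathcal I\subset\{2T,\dots,N\}$ be a set of $\bar N$ consecutive times. For
$t\in\mathcal I$, iterating \eqref{eq:LTI} gives $y_t=g_0X_t+e_t$, where
\begin{gather}
g_0=[C_0B_0,\dots,C_0A_0^{L-1}B_0],\qquad X_t=[u_{t-1}^*,\dots,u_{t-L}^*]^*,\notag\\
e_t=\sum_{k=2T}^{t}C_0A_0^{k-1}B_0u_{t-k}+\sum_{k=1}^{t}C_0A_0^{k-1}w_{t-k}+v_t.
\label{eq:e}
\end{gather}
Let $X$ be the matrix with rows $X_t^*$, $t\in\mathcal I$. The size of the error
$e_t$ is measured by
\begin{equation}\label{eq:phi}
\phi_T=\sup_{|z|=1}\Big|\sum_{k=2T}^{N}C_0A_0^{k-1}B_0z^k\Big|_{S_\infty}
+\frac{\sigma_w}{\sigma_u}\sup_{|z|=1}\Big|\sum_{k=1}^{N}C_0A_0^{k-1}z^k\Big|_{S_\infty}
+\frac{\sigma_v}{\sigma_u}.
\end{equation}
The two suprema are $\mathcal H_\infty$ norms. Stability serves only to keep them
bounded in $N$.

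For $g=[g_1,\dots,g_L]$ with $p\times r$ blocks, let $Hg=(g_{i+j-1})_{1\leq i,j\leq T}$
be its block Hankel matrix. Each block occurs at most $T$ times, so
\begin{equation}\label{eq:HS}
|Hg|_{S_2}\leq\sqrt T\,|g|_{S_2}.
\end{equation}
We have $Hg_0=\cO\cC$, where $\cO$ has block rows $C_0A_0^{i-1}$ and $\cC$ has block
columns $A_0^{j-1}B_0$. Thus $\rank Hg_0\leq d_0$, and minimality gives equality
when $T\geq d_0$. For a matrix $M$ with $Tp$ rows, let $M^+$ and $M^-$ consist of
its first and its last $(T-1)p$ rows, respectively.

\begin{definition}
Let $U\Sigma V^*$ be a compact singular value decomposition (SVD) of a
$Tp\times Tr$ matrix, and put $O=U\Sigma^{1/2}$. The \emph{Ho-Kalman realization}
of this matrix is the triple $(A,B,C)$ in which $A=(O^+)^\dagger O^-$, $B$ consists
of the first $r$ columns of $\Sigma^{1/2}V^*$, and $C$ of the first $p$ rows of $O$.
\end{definition}

For $T\geq d_0+1$, write $(\bar A,\bar B,\bar C)$ for the Ho-Kalman realization of
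$Hg_0$ and $\bar\cO$ for its factor $O$. Then $\bar\cO=\cO S$ for an invertible $S$.
By observability $\bar\cO^+$ has full column rank. It follows that
$(\bar A,\bar B,\bar C)=(S^{-1}A_0S,S^{-1}B_0,C_0S)$ and
\begin{equation}\label{eq:shift}
\bar\cO^-=\bar\cO^+\bar A,\qquad
0<s_{d_0}^2(\bar\cO^+)\leq s_{d_0}^2(\bar\cO)=s_{d_0}(Hg_0).
\end{equation}
The problem is to recover $d_0$ and to estimate this balanced realization up to an
orthogonal change of basis.

\subsection*{Frequently used notation}

The singular values of $M$ are $s_1(M)\geq s_2(M)\geq\cdots$, padded with zeros,
and $|M|_{S_q}$ is their $\ell_q$ norm. We write $M^\top$, $M^*$ and $M^\dagger$ for
the transpose, the adjoint and the pseudo-inverse, and $\inner{M}{M'}=\tr M^*M'$.
The matrix $[M]_\theta$ is obtained from the SVD of $M$ by deleting the singular
values smaller than $\theta$. The letters $c,c_0,c_1,\dots$ and the sign $\lesssim$
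stand for constants that depend only on $K$. We write $\vee$ and $\wedge$ for
maximum and minimum.

We use the following textbook facts \cite{Bhatia}.
\begin{itemize}
\item Duality: $|\inner{M}{M'}|\leq|M|_{S_\infty}|M'|_{S_1}$. If $M'$ is real and
square, then $\inner{R}{M'}=|M'|_{S_1}$ for some orthogonal $R$.
\item Weyl: $|s_i(M)-s_i(M')|\leq|M-M'|_{S_\infty}$ for every $i$.
\item Mirsky: $\sum_i|s_i(M)-s_i(M')|\leq|M-M'|_{S_1}$.
\item Eckart-Young: a truncated SVD is a best $S_2$ approximation of its rank.
\end{itemize}

\subsection{Related literature}

We restrict the discussion to the finite sample results closest to our subject.
\begin{itemize}
\item \textit{Known order.} Oymak and Ozay \cite{OO} analyze least squares followed
by the Ho-Kalman algorithm. They control the Gram matrix through the bounds of
\cite{KMR} for suprema of chaos processes. Djehiche, Mazhar and Rojas \cite{DMR}
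sharpen the Gram matrix estimate for scalar inputs, and Lee \cite{Lee} extends
their estimate to vector inputs.

\item \textit{Unknown order, one trajectory.} Sarkar, Rakhlin and Dahleh \cite{SRD}
combine least squares with model selection. More recently, Zheng, Jedra and
Prouti\`ere \cite{ZJP} recover the order by thresholding a least squares estimate,
in a model without process noise. Their argument takes its concentration bound
from \cite{SRD} and its perturbation bound from \cite{Tu}. Neither paper treats the
penalized estimator.

The proof in \cite{DM} is the only one we know of the theorem studied here. It
splits $X^*X$ into a Toeplitz part, a boundary part and cross terms. It splits the
noise into three weighted random Hankel matrices. The norms of these matrices are
bounded by suprema of chaos processes, which are controlled by estimating
Talagrand's $\gamma_1$ and $\gamma_2$ functionals. The Ho-Kalman step quotes
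\cite[Lemma 5.14]{Tu}.

\item \textit{Unknown order, independent trajectories.} Sun, Oymak and Fazel
\cite{SOF} study Hankel nuclear norm penalization with a weighted input design. In
that setting the rows of the design matrix are independent.
\end{itemize}

\subsection{Main contributions}

The proof below differs from that of \cite{DM} in three main places.
\begin{enumerate}
\item \textit{The noise.} Every Markov parameter appears on the block diagonal or
the first block superdiagonal of the Hankel matrix. It is therefore enough to bound
the $L$ matrices $\sum_te_tu_{t-l}^*$, of size $p\times r$, separately. No random
Hankel matrix occurs. The inequality behind this step (Lemma~\ref{lem:l1}) is
classical in model reduction \cite{BD,GCP}. Our contribution is its use here.

\item \textit{The design.} Only a lower bound on $X^*X$ is needed. We split the
inputs into interior and boundary ones, as in \cite{DMR,DM}. We then observe that
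the cross terms are themselves Toeplitz, while the boundary term is positive
semidefinite and can be discarded. The standard circulant embedding (see, e.g.,
\cite{Hok}) reduces what is left to $2L$ matrices of size $r\times r$.

\item \textit{The Ho-Kalman step.} We prove a variant of \cite[Lemma 5.14]{Tu} by
comparing two sums term by term. The weights form a doubly substochastic matrix, in
the manner of Hoffman and Wielandt \cite{HW}.
\end{enumerate}

The remaining ingredients are known. Combining the Hanson-Wright inequality with a
net is routine in system identification \cite{Tutorial}. As in \cite{KLT,DM}, the
regression bound starts from the first order optimality condition. We replace the
usual projection calculus by Mirsky's inequality, a device from low rank recovery
\cite{OH}. The thresholding argument, the identity for the error in $A$ and the
combination of the two stages follow \cite{DM}. All these steps are written out,
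and no result of \cite{DM} is used.

\section{Main results}

\subsection{Algorithmic details}

The Hankel penalized estimator with horizon $T$ and penalty $\lambda>0$ is any
\begin{equation}\label{eq:ghat}
\hat g\in\operatorname*{arg\,min}_{g\in\R^{p\times Lr}}\
\frac1{\bar N}\sum_{t\in\mathcal I}|y_t-gX_t|_2^2+\lambda|Hg|_{S_1}.
\end{equation}
The algorithm of \cite{DM} computes it twice.

\begin{algo}\label{algo}
The inputs are a horizon $T_0$, a threshold $\xi>0$ and a deterministic rule
$T\mapsto\lambda(T)>0$. Take $\mathcal I=\{2T_0,\dots,N\}$, so that
$\bar N=N-2T_0+1$.
\begin{enumerate}
\item Solve \eqref{eq:ghat} with horizon $T_0$ and penalty $\lambda(T_0)$. Call the
solution $\hat g^{(0)}$.
\item Set $\check d_\xi=\rank\,[H\hat g^{(0)}]_{2\xi}$. Stop unless
$1\leq\check d_\xi<T_0$.
\item Solve \eqref{eq:ghat} with horizon $\check d_\xi+1$ and penalty
$\lambda(\check d_\xi+1)$. Call the solution $\hat g^{(1)}$.
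\item Return the Ho-Kalman realization $(\hat A,\hat B,\hat C)$ of
$[H\hat g^{(1)}]_{2\xi}$.
\end{enumerate}
\end{algo}

\subsection{Probabilistic results}

We need two estimates, both proved in Appendix~\ref{app:prob}. Fix
$\delta\in(0,1)$ and put
\[
\tau_T=p+r+\log(T/\delta).
\]

\begin{theorem}\label{thm:design}
There is a constant $c_0$ such that, if
\begin{equation}\label{eq:burn}
\bar N\geq c_0T\big(r+\log(T/\delta)\big),
\end{equation}
then $X^*X\succeq\frac34\bar N\sigma_u^2I_{Lr}$ with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}\label{thm:noise}
Let $Z_l=\sum_{t\in\mathcal I}e_tu_{t-l}^*$. There is a constant $c_1$ such that,
with probability at least $1-\delta$,
\begin{equation}\label{eq:lambda}
\frac8{\bar N}\max_{1\leq l\leq L}|Z_l|_{S_\infty}\leq
\lambda_*(T):=c_1\phi_T\sigma_u^2
\Big(\sqrt{\frac{\tau_T}{\bar N}}+\frac{\tau_T}{\bar N}\Big).
\end{equation}
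\end{theorem}

\subsection{Estimation guarantees for the Hankel penalized regression}

The following lemma explains why the maximum in \eqref{eq:lambda} is all we need
to know about the noise.

\begin{lemma}\label{lem:l1}
For all real $p\times r$ matrices $Z_1,\dots,Z_L$ and all $g=[g_1,\dots,g_L]$,
\[
\sum_{l=1}^L\inner{Z_l}{g_l}\leq2\max_l|Z_l|_{S_\infty}\,|Hg|_{S_1}.
\]
\end{lemma}

\begin{proof}
Let $M$ have $Z_{2i-1}$ in block $(i,i)$ for $i\leq T$, and let $M'$ have $Z_{2i}$
in block $(i,i+1)$ for $i<T$. All other blocks are zero. The sum equals
$\inner{M+M'}{Hg}$, and each of $M$ and $M'$ has operator norm at most
$\max_l|Z_l|_{S_\infty}$.
\end{proof}

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:burn} and $\lambda\geq\lambda_*(T)$. With probability at least
$1-2\delta$, every solution $\hat g$ of \eqref{eq:ghat} satisfies the following,
where $\Delta=\hat g-g_0$.
\begin{itemize}
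\item Estimation and prediction errors:
\begin{equation}\label{eq:pred}
\sigma_u^2|\Delta|_{S_2}^2\leq\frac4{3\bar N}|X\Delta^*|_{S_2}^2
\leq\frac{d_0T\lambda^2}{\sigma_u^2}\wedge\lambda|Hg_0|_{S_1}.
\end{equation}
\item Error on the Hankel matrix, for all $q\in[1,2]$:
\begin{equation}\label{eq:hankel}
|H\Delta|_{S_q}\leq4^{2/q-1}\,\frac{d_0^{1/q}T\lambda}{\sigma_u^2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Work on the events of Theorems~\ref{thm:design} and~\ref{thm:noise}, and put
$\rho=|X\Delta^*|_{S_2}^2/\bar N$. The first inequality in \eqref{eq:pred} is
Theorem~\ref{thm:design}. The first order optimality condition at $\hat g$, in the
direction of $g_0$, gives
\[
2\rho-\frac2{\bar N}\sum_l\inner{Z_l}{\Delta_l}
\leq\lambda\big(|Hg_0|_{S_1}-|H\hat g|_{S_1}\big).
\]
By Lemma~\ref{lem:l1} and \eqref{eq:lambda},
\begin{equation}\label{eq:basic}
\rho\leq\tfrac\lambda4|H\Delta|_{S_1}
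+\tfrac\lambda2\big(|Hg_0|_{S_1}-|H\hat g|_{S_1}\big).
\end{equation}
The triangle inequality now gives $\rho\leq\frac34\lambda|Hg_0|_{S_1}$.

Let $a=\sum_{i\leq d_0}s_i(H\Delta)$ and $b=\sum_{i>d_0}s_i(H\Delta)$. Since
$\rank Hg_0\leq d_0$, Mirsky's inequality for $Hg_0$ and $-H\Delta$ gives
$|H\hat g|_{S_1}\geq|Hg_0|_{S_1}-a+b$. Insert this in \eqref{eq:basic}, and use
$a\leq\sqrt{d_0}\,|H\Delta|_{S_2}$ and \eqref{eq:HS}:
\[
\tfrac34\sigma_u^2|\Delta|_{S_2}^2\leq\rho\leq\tfrac\lambda4(3a-b)
\leq\tfrac34\lambda\sqrt{d_0T}\,|\Delta|_{S_2}.
\]
Hence $|\Delta|_{S_2}\leq\lambda\sqrt{d_0T}/\sigma_u^2$. This completes
\eqref{eq:pred}, and with \eqref{eq:HS} it gives \eqref{eq:hankel} for $q=2$. The
same display shows that $b\leq3a$. Thus
$|H\Delta|_{S_1}\leq4a\leq4\sqrt{d_0}\,|H\Delta|_{S_2}$, which gives the case $q=1$.
The other cases follow from H\"older's inequality
$|M|_{S_q}\leq|M|_{S_1}^{2/q-1}|M|_{S_2}^{2-2/q}$.
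\end{proof}

Since $|Hg_0|_{S_1}\leq\sqrt{d_0}\,|Hg_0|_{S_2}$, these inequalities imply the four
error bounds of \cite[Theorem 2.3]{DM} with their stated constants. The penalty used
there is at least $\lambda_*(T)$ for every $T\geq2$, as we check in the proof of
Corollary~\ref{cor:DM}.

\subsection{Error control for the Ho-Kalman algorithm estimates}

This section is deterministic. The next lemma is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:factor}
Let $M=U\Sigma V^*$ and $\hat M=\hat U\hat\Sigma\hat V^*$ be compact SVDs of two real
matrices of the same size and the same rank. Suppose that all their nonzero singular
values are at least $\mu>0$. Then there is an orthogonal $R$ such that
\[
|\hat U\hat\Sigma^{1/2}-U\Sigma^{1/2}R|_{S_2}^2
+|\hat V\hat\Sigma^{1/2}-V\Sigma^{1/2}R|_{S_2}^2\leq\frac2\mu|\hat M-M|_{S_2}^2.
\]
\end{lemma}

\begin{theorem}\label{thm:HK}
Let $T\geq d_0+1$ and $s=s_{d_0}(\bar\cO^+)$. Let $\hat{\mathcal H}$ be a real matrix
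with $\varepsilon:=|\hat{\mathcal H}-Hg_0|_{S_2}\leq\xi$, where $0<5\xi\leq s^2$. Then
$[\hat{\mathcal H}]_{2\xi}$ has rank $d_0$, and for some orthogonal $R$ its Ho-Kalman
realization satisfies
\[
|\hat C-\bar CR|_{S_2}+|\hat B-R^*\bar B|_{S_2}\leq\frac{5\varepsilon}s,\qquad
|\hat A-R^*\bar AR|_{S_2}\leq\frac{10(1+|\bar A|_{S_\infty})\,\varepsilon}{s^2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:shift} and Weyl's inequality,
$s_{d_0}(\hat{\mathcal H})\geq\frac45s^2\geq4\xi$ and
$s_{d_0+1}(\hat{\mathcal H})\leq\xi$. So $\hat M=[\hat{\mathcal H}]_{2\xi}$ has rank
$d_0$. By Eckart-Young, $|\hat M-\hat{\mathcal H}|_{S_2}\leq\varepsilon$, and hence
$|\hat M-Hg_0|_{S_2}\leq2\varepsilon$.

Apply Lemma~\ref{lem:factor} with $M=Hg_0$ and $\mu=\frac45s^2$. The squared errors
of the two factors add up to at most $10\varepsilon^2/s^2$. The matrices
$\hat C-\bar CR$ and $(\hat B-R^*\bar B)^*$ are submatrices of these two errors, so
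the first bound follows from $\sqrt{20}<5$.

Put $\hat\cO=\hat U\hat\Sigma^{1/2}$ and $E=\hat\cO-\bar\cO R$. Then
$|E|_{S_2}\leq\sqrt{10}\,\varepsilon/s\leq\frac23s$, so $s_{d_0}(\hat\cO^+)\geq s/3$ by
Weyl's inequality. In particular $(\hat\cO^+)^\dagger\hat\cO^+=I_{d_0}$. With
$A'=R^*\bar AR$, the identity in \eqref{eq:shift} gives
\[
\hat A-A'=(\hat\cO^+)^\dagger(\hat\cO^--\hat\cO^+A')=(\hat\cO^+)^\dagger(E^--E^+A').
\]
The $S_2$ norm of the right side is at most $\frac3s(1+|\bar A|_{S_\infty})|E|_{S_2}$.
The second bound follows from $3\sqrt{10}<10$.
\end{proof}

\subsection{Non-asymptotic guarantees for Algorithm \ref{algo}}

Put $T_1=d_0+1$ and $\lambda_j=\lambda(T_j)$ for $j=0,1$. In this section
$(\bar A,\bar B,\bar C)$ and $\bar\cO$ are taken at horizon $T_1$.

\begin{theorem}\label{thm:main}
Suppose that $T_0\geq d_0+1$, that $s_{d_0}^2(\bar\cO^+)\geq5\xi$, and that
\begin{equation}\label{eq:cond}
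\bar N\geq c_0T_0\big(r+\log(T_0/\delta)\big),\qquad
\lambda_*(T_j)\leq\lambda_j\leq\frac{\sigma_u^2\xi}{\sqrt{d_0}\,T_j}\quad(j=0,1).
\end{equation}
With probability at least $1-4\delta$, Algorithm~\ref{algo} finds $\check d_\xi=d_0$,
and there is an orthogonal $R$ such that
\begin{align*}
|\hat C-\bar CR|_{S_2}+|\hat B-R^*\bar B|_{S_2}
&\leq\frac{5(d_0+1)^{3/2}\lambda_1}{s_{d_0}(\bar\cO^+)\,\sigma_u^2},\\
|\hat A-R^*\bar AR|_{S_2}
&\leq\frac{10(1+|\bar A|_{S_\infty})(d_0+1)^{3/2}\lambda_1}
{s_{d_0}^2(\bar\cO^+)\,\sigma_u^2}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:reg} at the two deterministic horizons $T_0$ and $T_1$. With
probability at least $1-4\delta$, for $j=0,1$, every solution at horizon $T_j$ has
Hankel error at most
\[
\varepsilon_j=\sqrt{d_0}\,T_j\lambda_j/\sigma_u^2\leq\xi
\]
in the $S_2$ norm. The true Hankel matrix at horizon $T_0$ has rank $d_0$ and contains
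the one at horizon $T_1$ as a submatrix. By \eqref{eq:shift}, its $d_0$-th singular
value is therefore at least $5\xi$. Weyl's inequality gives
$s_{d_0}(H\hat g^{(0)})\geq4\xi$ and $s_{d_0+1}(H\hat g^{(0)})\leq\xi$, so
$\check d_\xi=d_0$. Step~3 is then run at horizon $T_1$, and Theorem~\ref{thm:HK}
applies to $H\hat g^{(1)}$ with $\varepsilon\leq\varepsilon_1$.
\end{proof}

Step 3 may also use all the times $2\check d_\xi+2,\dots,N$, since a larger sample only
decreases $\lambda_*(T_1)$. It remains to check that the tuning of \cite{DM} satisfies
\eqref{eq:cond}.

\begin{corollary}[{Theorem 2.5 of \cite{DM}}]\label{cor:DM}
Let $T_0\geq d_0+1$, $s_{d_0}^2(\bar\cO^+)\geq5\xi$ and
$\phi\geq\phi_{T_0}\vee\phi_{T_1}$. Put $m_T=(p+r+\log T)\vee\log\frac1\delta$. Suppose
that
\[
\lambda(T)=c_2\phi\sigma_u^2\Big(\sqrt{\frac{m_T}N}\vee\frac{m_T\log T}N\Big)
\]
and
\[
\bar N\geq c_3\Big(d_0T_0(p+r+\log T_0)\vee T_0\log\frac1\delta
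\vee\frac{\phi^2d_0T_0^2}{\xi^2}m_{T_0}
\vee\frac{\phi\sqrt{d_0}\,T_0\log T_0}{\xi}m_{T_0}\Big),
\]
where $c_2$, and then $c_3$, are large enough. Then the conclusion of
Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
The first two terms of the maximum give the first condition in \eqref{eq:cond}, and
also $\bar N\leq N\leq2\bar N$. We have $\tau_T\leq2m_T$, and $\log T\geq\log2$ for
$T\geq2$. So a large $c_2$ gives $\lambda(T)\geq\lambda_*(T)$ whenever $T\geq2$ and
$\phi\geq\phi_T$. If $c_3\geq c_2^2\vee c_2$, the last two terms give
$\sqrt{d_0}\,T_0\lambda_0\leq\sigma_u^2\xi$. Finally, $T_1\lambda_1\leq T_0\lambda_0$.
\end{proof}

In place of our constants $5$ and $10$, the bounds in \cite{DM} have
$\frac{20}3(\sqrt2-1)^{-1/2}>10$ and $10(\sqrt2-1)^{-1/2}>15$.

\begin{remark}
We have corrected the statement in \cite{DM} on the following points.
\begin{enumerate}
\item The last term of \eqref{eq:phi} is printed there as $1$. If
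$\sigma_v\leq\sigma_u$, that value is admissible in Corollary~\ref{cor:DM}. In general
$\sigma_v$ must appear, because a sample of fixed size becomes uninformative as
$\sigma_v\to\infty$.
\item One symbol $\phi$ is used there for both regressions, although \eqref{eq:phi}
depends on the horizon. We read it as a bound valid at both horizons.
\item We restored the factor $\sigma_u^2$ in $\lambda_1$, in agreement with
\cite[Corollary 2.1]{DM}. We also corrected the misprinted submatrices in the Ho-Kalman
formulas.
\end{enumerate}
Our auxiliary Theorems~\ref{thm:design}, \ref{thm:noise} and~\ref{thm:HK} are stated in
the form that the main theorem needs, and differ from their counterparts in \cite{DM}.
For example, Theorem~\ref{thm:design} is one-sided, and Theorem~\ref{thm:HK} assumes
closeness in the $S_2$ norm.
\end{remark}

\appendix

\section{Proofs of the main probabilistic results}\label{app:prob}

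The Hanson-Wright inequality \cite[Theorem 1.1]{RV} states that, for $\zeta$ as in
Assumption~\ref{ass:noise}, a fixed real matrix $Q$ and $x>0$,
\begin{equation}\label{eq:HW}
\mathbb P\Big(|\zeta^\top Q\zeta-\E\,\zeta^\top Q\zeta|
>c\big(|Q|_{S_2}\sqrt x+|Q|_{S_\infty}x\big)\Big)\leq2e^{-x}.
\end{equation}
Taking real and imaginary parts extends it to complex $Q$, with $4e^{-x}$ on the
right. Both theorems use it in the following form.

\begin{lemma}\label{lem:net}
Let $Z$ be a random $k\times r$ matrix. Suppose that for all complex unit vectors
$a,b$ we have $a^*Zb=\zeta^\top Q_{a,b}\zeta$, where $Q_{a,b}$ is deterministic,
$|Q_{a,b}|_{S_2}\leq\alpha$ and $|Q_{a,b}|_{S_\infty}\leq\beta$. Put
$x=k+r+\log(T/\delta)$. Then, with probability at least $1-\delta/(4T)$,
\[
|Z-\E Z|_{S_\infty}\lesssim\alpha\sqrt x+\beta x.
\]
\end{lemma}

\begin{proof}
The unit sphere of $\mathbb C^k$ has a $\frac14$-net with at most $9^{2k}$ points
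\cite[Corollary 4.2.13]{Ver}, and similarly for $\mathbb C^r$. The norm
$|Z-\E Z|_{S_\infty}$ is at most twice the maximum of $|a^*(Z-\E Z)b|$ over pairs of
net points. There are at most $9^{2(k+r)}\leq e^{5x}$ pairs. Apply \eqref{eq:HW} at
level $7x$ to each of them. The total failure probability is at most
$4e^{-2x}\leq4e^{-4}\delta/T\leq\delta/(4T)$.
\end{proof}

\subsection{Lower bound for the covariates of the input}

\begin{proof}[Proof of Theorem \ref{thm:design}]
Let $J=\{s:\ s+1,\dots,s+L\in\mathcal I\}$. These are the times $s$ for which $u_s$
occurs in every block column of $X$, and $|J|=\bar N-L+1$. Let $X'$ be obtained from
$X$ by replacing $u_s$ by $0$ for all $s\in J$. Then
\[
X^*X\succeq\Gamma:=X^*X-X'^*X'.
\]
Block $(j,k)$ of $\Gamma$ is the sum of $u_{t-j}u_{t-k}^*$ over those $t\in\mathcal I$
for which $t-j\in J$ or $t-k\in J$. Either condition already implies
$t\in\mathcal I$. So the block depends only on $j-k$. It equals $\Gamma_{j-k}$, where
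\[
\Gamma_m=\sum_{s'-s=m,\ \{s,s'\}\cap J\neq\emptyset}u_su_{s'}^*,\qquad|m|<L.
\]
For each of the $2L$ roots of $\omega^{2L}=1$, define the Hermitian matrix
$P_\omega=\sum_{|m|<L}\omega^m\Gamma_m$. Given $f=(f_1,\dots,f_L)\in\R^{Lr}$, put
$\hat f_\omega=\sum_k\omega^kf_k$. Orthogonality of characters gives
\[
f^*\Gamma f=\frac1{2L}\sum_\omega\hat f_\omega^*P_\omega\hat f_\omega,\qquad
|f|_2^2=\frac1{2L}\sum_\omega|\hat f_\omega|_2^2.
\]
It therefore suffices to show that $P_\omega\succeq\frac34\bar N\sigma_u^2I_r$ for
every $\omega$.

We have $\E P_\omega=|J|\sigma_u^2I_r$ and $P_\omega=\sum_{s,s'}F_{ss'}u_su_{s'}^*$,
where
\[
F_{ss'}=\omega^{s'-s}\,\mathbf 1\big\{|s-s'|<L,\ \{s,s'\}\cap J\neq\emptyset\big\}.
\]
Each row and column of $F$ has at most $2L$ nonzero entries, all of modulus one. At
most $\bar N+L-1\leq2\bar N$ rows are nonzero. Hence $|F|_{S_\infty}\leq2L$ and
$|F|_{S_2}\leq2\sqrt{\bar NL}$. For unit vectors $a,b$, the quadratic form
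$a^*P_\omega b$ in the inputs has matrix $F\otimes\bar ab^\top$, which has the same
norms as $F$.

Apply Lemma~\ref{lem:net}, with $x=2r+\log(T/\delta)$, to each of the $2L<4T$ matrices
$P_\omega$. With probability at least $1-\delta$,
\[
P_\omega\succeq\sigma_u^2\big(\bar N-L-c\sqrt{\bar NLx}-cLx\big)I_r
\qquad\text{for all }\omega.
\]
The bracket is at least $\frac34\bar N$ if $c_0$ in \eqref{eq:burn} is large enough.
\end{proof}

\subsection{Control of the noise}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Write $(e_t)_{t\in\mathcal I}=G\zeta$ with $G$ deterministic. By Parseval's identity,
a convolution has operator norm on $\ell_2$ at most the $\mathcal H_\infty$ norm of
its kernel. So \eqref{eq:e} and \eqref{eq:phi} give $|G|_{S_\infty}\leq\sigma_u\phi_T$.

Fix $1\leq l\leq L$. The only inputs in $e_t$ have times at most $t-2T<t-l$. Thus $e_t$
is independent of $u_{t-l}$, and $\E Z_l=0$. For unit vectors $a,b$, write
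\[
(a^*e_t)_{t\in\mathcal I}=G_a\zeta,\qquad(u_{t-l}^*b)_{t\in\mathcal I}=D_b\zeta.
\]
Both matrices have $\bar N$ rows, and $|G_a|_{S_\infty}\leq\sigma_u\phi_T$ and
$|D_b|_{S_\infty}\leq\sigma_u$. Then $a^*Z_lb=\zeta^\top G_a^\top D_b\zeta$, where
$G_a^\top D_b$ has rank at most $\bar N$ and operator norm at most $\sigma_u^2\phi_T$.
Apply Lemma~\ref{lem:net} with $\beta=\sigma_u^2\phi_T$, $\alpha=\beta\sqrt{\bar N}$
and $x=\tau_T$, and take a union bound over $l$.
\end{proof}

\begin{remark}[Dependent coordinates]\label{rem:dependent}
Suppose only that the blocks $\zeta_i$ of $\zeta$, that is, the vectors
$u_t/\sigma_u$, $w_t/\sigma_w$ and $v_t/\sigma_v$, are independent with
$\E e^{\inner{a}{\zeta_i}}\leq e^{K^2|a|_2^2/2}$ for all $a$, and that
$\E u_tu_t^*=\sigma_u^2I_r$. Then \eqref{eq:HW} still holds for the matrices used
above, by the argument of \cite{RV}, and so do all our results.

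Indeed, the real and imaginary parts $Q$ of these matrices have diagonal blocks of
rank at most two. The variables $\zeta_i^\top Q_{ii}\zeta_i$ are therefore independent
with $\psi_1$ norm $\lesssim|Q_{ii}|_{S_\infty}$, and Bernstein's inequality
\cite[Theorem 2.8.1]{Ver} gives \eqref{eq:HW} for their sum. The off-diagonal part of
$Q$ is the average of $Q'=4\Pi Q(I-\Pi)$, where the projection $\Pi$ keeps each block
independently with probability $\frac12$. For fixed $\Pi$, the vectors $\Pi\zeta$ and
$(I-\Pi)\zeta$ are independent. Comparing them in turn with independent standard
Gaussian vectors $\gamma,\gamma'$ gives
\[
\E e^{\theta\zeta^\top Q'\zeta}\leq\E e^{\theta K^2\gamma^\top Q'\gamma'}
=\prod_i\big(1-\theta^2K^4s_i^2(Q')\big)^{-1/2}\leq e^{16\theta^2K^4|Q|_{S_2}^2}
\]
whenever $8|\theta|K^2|Q|_{S_\infty}\leq1$. Jensen's inequality over $\Pi$ and the
Chernoff bound give \eqref{eq:HW} for the off-diagonal part.
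\end{remark}

\section{Deterministic estimates}\label{app:det}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
Let $s_i$ and $\hat s_j$ be the diagonal entries of $\Sigma$ and $\hat\Sigma$. The
matrix $W=\frac12(U^*\hat U+V^*\hat V)$ satisfies $|W|_{S_\infty}\leq1$. So the numbers
$a_i=1-\sum_jW_{ij}^2$ and $b_j=1-\sum_iW_{ij}^2$ are nonnegative. For $\theta>0$, put
\begin{align*}
\Phi(\theta)&=\sum_is_i^{2\theta}+\sum_j\hat s_j^{2\theta}
-2\sum_{i,j}W_{ij}^2\,s_i^\theta\hat s_j^\theta\\
&=\sum_{i,j}W_{ij}^2(s_i^\theta-\hat s_j^\theta)^2
+\sum_ia_is_i^{2\theta}+\sum_jb_j\hat s_j^{2\theta}.
\end{align*}
All $s_i$ and $\hat s_j$ are at least $\mu$, so the second expression shows, term by
term, that $\mu\,\Phi(\frac12)\leq\Phi(1)$.

The inequality $xy\leq(\frac{x+y}2)^2$ gives
\[
\inner{M}{\hat M}=\sum_{i,j}s_i\hat s_j(U^*\hat U)_{ij}(V^*\hat V)_{ij}
\leq\sum_{i,j}s_i\hat s_jW_{ij}^2,
\]
and hence $\Phi(1)\leq|\hat M-M|_{S_2}^2$.

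Finally, put $Y=\Sigma^{1/2}W\hat\Sigma^{1/2}$ and choose an orthogonal $R$ with
$\inner RY=|Y|_{S_1}\geq\inner WY$. Expanding the squares, the left side of the lemma
equals
\[
2\tr\Sigma+2\tr\hat\Sigma-4\inner RY\leq2\,\Phi(\tfrac12)
\leq\frac2\mu\,\Phi(1)\leq\frac2\mu|\hat M-M|_{S_2}^2.\qedhere
\]
\end{proof}

\end{document}
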